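\documentclass{article}

\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{property}{Property}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathcal Q}
\newcommand{\T}{\mathcal T}

\begin{document}

\title{Rectangle Visibility Representations on Flat Surfaces:\\ A Characterization of Thickness Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A rectangle visibility representation (RVR) draws the vertices of a graph as disjoint rectangles and its edges as horizontal or vertical lines of sight. Every graph with such a drawing is biplanar, that is, the union of two planar graphs, but in the plane the converse fails. We prove that the converse holds for another flat geometry of genus zero: a graph is biplanar if and only if it has an RVR on the surface of the regular tetrahedron. Given the two planar graphs, the representation is computed in linear time and has polynomial resolution. We then extend the characterization to all closed orientable surfaces. For every $g\ge 1$ and almost every flat surface $X$ of genus $g$, a graph has an RVR on $X$ if and only if it is the union of two graphs of genus at most $g$. The proof combines a bar visibility theorem for every genus with the ergodicity of the Teichm\"uller flow. In contrast, we show that more complex vertex shapes cannot yield a characterization in the plane. There are biplanar graphs of maximum degree five and arbitrarily large girth from which a constant fraction of the edges must be deleted before they have an ortho-polygon visibility representation, whatever the embedding and the vertex complexity.
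\end{abstract}

\section{Introduction}

A basic theorem of graph drawing states that a graph is planar if and only if it has a \emph{bar visibility representation (BVR)}, with horizontal bars as vertices and vertical lines of sight as edges~\cite{RT,TT,Wis}. The natural next step is to use two directions. In a \emph{rectangle visibility representation (RVR)} the vertices are axis-parallel rectangles, and the lines of sight are horizontal or vertical. Graphs of horizontal and vertical lines of sight were already used in 1976 by Garey, Johnson and So~\cite{GJS} to test printed circuit boards. Each direction contributes a planar graph, so these graphs are \emph{biplanar}, or of \emph{thickness} at most two. Throughout this paper representations are \emph{weak}: non-adjacent vertices are allowed to see each other.

One would like two directions to characterize thickness two, just as one direction characterizes planarity. They do not. Hutchinson, Shermer and Vince~\cite{HSV} proved that an RVR with $n\ge 5$ vertices has at most $6n-20$ edges, while a biplanar graph can have $6n-12$. Representations are known for special unions, such as two caterpillar forests~\cite{BDHS} or two shallow trees~\cite{DH}, and for all graphs of maximum degree four~\cite{BDHS}. To reach more graphs, Di Giacomo {\em et al.}~\cite{OPVR} introduced \emph{ortho-polygon visibility representations (OPVRs)}, in which a vertex is any orthogonal polygon. They characterized the embedded graphs that have an embedding-preserving OPVR, and they minimized the \emph{vertex complexity}, which is the largest number of reflex corners of a polygon. They also gave a biplanar embedded graph whose embedding cannot be preserved. That example leaves open whether every biplanar graph has an OPVR with some embedding.

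In this paper we show that the answer is negative, and that the desired characterization is obtained by changing the surface instead of the shapes. We draw on \emph{flat surfaces}: closed surfaces that are Euclidean except at finitely many cone points, and on which horizontal and vertical lines are well defined. The main results are the following.

\begin{itemize}
\item In Section~\ref{se:tetra} we prove that a graph is biplanar if and only if it has an RVR on the regular tetrahedron, with the two directions at $45^\circ$ to one of its edges. The partition into vertical and horizontal edges can be prescribed. In particular, Ringel's Earth--Moon problem is exactly the problem of coloring these visibility graphs.

\item In Section~\ref{se:bars} we prove that every graph of genus at most $g\ge1$ has a BVR on a flat surface of genus $g$ whose only cone points are $4g-4$ points of angle $3\pi$. For $g=1$ this is due to Mohar and Rosenstiehl~\cite{MR}. We know of no earlier result for $g\ge2$.

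\item In Section~\ref{se:genus} we prove that almost every such surface is universal: the graphs that have an RVR on it are exactly the unions of two graphs of genus at most $g$. On these surfaces, as on the tetrahedron, polygons represent no more graphs than rectangles do.

\item In Section~\ref{se:plane} we prove that there are $n$-vertex biplanar graphs of maximum degree five and arbitrarily large girth that have no OPVR in the plane unless $\Omega(n)$ edges are deleted. Degree five is best possible by~\cite{BDHS}.
\end{itemize}

Definitions are in Section~\ref{se:prelim}. Section~\ref{se:flow} states the facts from dynamics that we use for positive genus. Section~\ref{se:concl} lists open problems.

We end with some related work. Bar visibility has been studied on the cylinder~\cite{TTcyl}, the M\"obius band~\cite{Dean}, the torus~\cite{Biedl,MR} and the Klein bottle~\cite{Biedl}. Drawing one given graph vertically and another horizontally is the simultaneous visibility problem, studied in the plane in~\cite{CEW,ELM}. The idea of taking the widths of the rectangles from one layout and their heights from another appears in~\cite{BDHS} for caterpillar forests. In the plane it fails for general graphs, because each layout also constrains the order of the vertices in the other. Our main observation is that this conflict disappears when the two layouts wind around a closed surface.

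\section{Preliminaries}\label{se:prelim}

Graphs are finite and simple, and genus means orientable genus. A \emph{map} is a connected multigraph embedded in a closed orientable surface so that all faces are open discs. An \emph{angle} of a map is the gap between two consecutive half-edges at a vertex. The \emph{length} of a face counts the edges on its boundary with multiplicity. Every graph of genus at most $g$ is a subgraph of a loopless map of genus $g$: embed it, and add paths across the faces until they are discs. See~\cite{MT} for background.

A \emph{flat surface}, also called a half-translation surface, is a closed connected oriented surface $X$ obtained from finitely many polygons in $\R^2$ by gluing their sides in pairs by maps $z\mapsto\pm z+c$. The total angle at each point is a multiple of $\pi$. A point is \emph{regular} if this angle is $2\pi$, and it is a \emph{cone point} otherwise. Near a regular point there are Euclidean coordinates, unique up to $z\mapsto\pm z+c$. Thus ``horizontal'' and ``vertical'' are well defined. A \emph{rectangle} on $X$ is the image of a closed axis-parallel rectangle under an injective map that avoids the cone points and is locally of the form $z\mapsto \pm z+c$. \emph{Segments} are defined likewise. An \emph{orthogonal polygon} is a closed disc bounded by finitely many horizontal and vertical segments.

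Let $X$ be a flat surface or the plane. An \emph{OPVR} of a graph $G$ on $X$ assigns pairwise disjoint orthogonal polygons to the vertices of $G$ and a \emph{visibility} to each edge $uv$. A visibility is a horizontal or vertical segment that joins non-corner boundary points of the polygons of $u$ and $v$, and whose interior meets no polygon. No embedding is prescribed, and a horizontal and a vertical visibility may cross any number of times. An \emph{RVR} is an OPVR whose polygons are rectangles. It is convenient to give bars a positive thickness, so a \emph{vertical BVR} is an RVR in which all visibilities are vertical. A \emph{horizontal BVR} is defined symmetrically. We use the same terms for multigraphs. A BVR \emph{realizes} a map $M$ if shrinking each rectangle to a point yields $M$, up to homeomorphism.

Two visibilities of the same direction that share a point coincide. Shrinking the polygons to points therefore gives the following.

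\begin{property}\label{pr:necessary}
In an OPVR on a flat surface of genus $g$, the vertical edges form a graph of genus at most $g$, and so do the horizontal edges.
\end{property}

\section{The Teichm\"uller Flow}\label{se:flow}

For $g\ge1$, let $\Q_g$ be the space of flat surfaces of genus $g$ and area one in which every cone point has angle $3\pi$. Two surfaces are identified if some isometry between them preserves the orientation and the vertical direction. By the Gauss--Bonnet formula there are $4g-4$ cone points. Thus $\Q_1$ is the space of flat tori, and for $g\ge2$ the space $\Q_g$ is the principal stratum of quadratic differentials. It is connected and has a countable base. Local coordinates are obtained by cutting a surface into triangles and varying their side vectors, which gives the next property. See~\cite{MaTa,Zor} for introductions.

\begin{property}\label{pr:close}
Let $X\in\Q_g$ and $\eta>0$. For every $X'$ in a suitable neighborhood of $X$ there is a piecewise affine homeomorphism $X\to X'$ that maps cone points to cone points and whose linear parts are within $\eta$ of $\pm\mathrm{Id}$.
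\end{property}

Applying the map $(x,y)\mapsto(e^tx,e^{-t}y)$ to the polygons that define $X$ gives a surface $a_tX\in\Q_g$. This action of $\R$ is the \emph{Teichm\"uller flow}. It preserves a natural probability measure on $\Q_g$, the Masur--Veech measure, which is positive on nonempty open sets. ``Almost every'' refers to this measure. The flow is ergodic. This is classical for $g=1$ (see~\cite{EW}), and it is a theorem of Masur~\cite{Mas} and Veech~\cite{V86} for $g\ge2$. Birkhoff's ergodic theorem, applied to the sets of a countable base, yields the following.

\begin{property}\label{pr:dense}
For almost every $X\in\Q_g$ and every nonempty open set $\mathcal U\subseteq\Q_g$, there are arbitrarily large $t$ with $a_tX\in\mathcal U$.
\end{property}

Almost every surface has no closed vertical line and no vertical line with both ends at cone points. In this case the vertical foliation is minimal (see~\cite{MaTa}), which we use in the following form.

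\begin{property}\label{pr:minimal}
For almost every $X\in\Q_g$, every regular point of $X$ is the origin of a vertical ray that avoids the cone points and is dense in $X$.
\end{property}

The flow is relevant to visibility for a simple reason. Scaling the two axes preserves rectangles and visibilities, so every representation on $a_tX$ pulls back to one on $X$. In doing so, widths are multiplied by $e^{-t}$ and heights by $e^t$.

\section{Characterization of Biplanar Graphs}\label{se:tetra}

We first show how to merge two BVRs into an RVR (Lemma~\ref{le:overlay}), and then apply this on the tetrahedron. Say that a rectangle $B$ \emph{crosses} a rectangle $A$ if some rectangle $R$ is both a subrectangle of $B$ of full width and a subrectangle of $A$ of full height. The intersection $A\cap B$ may have other components.

\begin{lemma}\label{le:overlay}
Let $G_1$ and $G_2$ be edge-disjoint graphs with the same vertices. Suppose that on a flat surface $X$ the graph $G_1$ has a vertical BVR with rectangles $B_v$, and $G_2$ has a horizontal BVR with rectangles $A_v$. If $B_v$ crosses $A_v$ for every vertex $v$, then $G_1\cup G_2$ has an RVR on $X$ in which $G_1$ is vertical and $G_2$ is horizontal.
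\end{lemma}
\begin{proof}
Represent $v$ by a rectangle $R_v\subseteq A_v\cap B_v$ as in the definition of crossing. These rectangles are disjoint because the $B_v$ are. Prolong the visibility of an edge $uv$ of $G_1$ inside $B_u$ and inside $B_v$. Since $R_u$ and $R_v$ have full width, it reaches both at non-corner points. The resulting segment avoids $B_w$, and hence $R_w$, for every $w\ne u,v$. The edges of $G_2$ are prolonged inside the rectangles $A_v$ in the same way.
\end{proof}

\noindent{\bf The Tetrahedron.} Let $e_1=(\cos15^\circ,\sin15^\circ)$ and $e_2=(\sin15^\circ,\cos15^\circ)$. These vectors generate a unit triangular lattice. Let $\Lambda=2\Z e_1+2\Z e_2$, and let $\T$ be the quotient of $\R^2$ by the maps $z\mapsto\pm z+\lambda$ with $\lambda\in\Lambda$. The triangle $0,2e_1,2e_2$ is a fundamental domain, and each of its sides is folded at its midpoint. Hence $\T$ is the surface of a regular tetrahedron with unit edges (this unfolding is classical, see, e.g.,~\cite{DDTY}). It is a flat surface of genus zero. The edge direction $e_2-e_1$ makes an angle of $45^\circ$ with both axes.

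\begin{lemma}\label{le:strip}
If $4ah\le1$, then the projection $\R^2\to\T$ is injective on $(0,a)\times(0,h)$, and the image of this set contains no cone point.
\end{lemma}
\begin{proof}
A point $(x,y)=2ie_1+2je_2$ of $\Lambda$ satisfies $xy=i^2+4ij+j^2=(i+2j)^2-3j^2$. Since $\sqrt3$ is irrational, $|xy|\ge1$ for every nonzero point of $\Lambda$. Let $z,z'\in(0,a)\times(0,h)$. For both $z-z'$ and $z+z'$, the product of the two coordinates is less than $4ah\le1$ in absolute value. Thus $z-z'\in\Lambda$ only if $z=z'$. Also $z+z'\notin\Lambda$, because $z+z'\neq0$. This proves injectivity. The cone points are the images of the points $z$ with $2z\in\Lambda$, and these are excluded by taking $z'=z$.
\end{proof}

\begin{theorem}\label{th:tetra}
A graph has an RVR on $\T$ if and only if it has an OPVR on $\T$, if and only if it is biplanar. Given a partition of an $n$-vertex graph into planar graphs $G_1$ and $G_2$, an RVR with $G_1$ vertical and $G_2$ horizontal can be computed with $O(n)$ arithmetic operations. Its visibilities have length $O(n)$ and the sides of its rectangles have length $\Omega(n^{-2})$.
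\end{theorem}
\begin{proof}
By Property~\ref{pr:necessary} it suffices to construct the RVR. We regard $G_1$ and $G_2$ as spanning subgraphs. In $O(n)$ time one can compute a plane bar visibility representation of $G_1$ on an integer grid of width $O(n)$, whose bars are segments at distinct heights $i(v)\in\{0,\dots,n-1\}$~\cite{RT,TT}. Extend each bar by $1/3$ at both ends, so that no visibility ends at an endpoint of a bar.

Put $h=4n+1$ and $a=1/(4h)$. Scale and translate the abscissas so that the bar of $v$ projects to an interval $I_v\subset(0,a)$ of length $\Omega(n^{-2})$. Define $j(v)$ and $J_v\subset(0,a)$ in the same way for $G_2$, and set
\[
B_v=I_v\times[4i(v)+1,\,4i(v)+4],\qquad A_v=[4j(v)+1,\,4j(v)+4]\times J_v .
\]
The $B_v$ form a vertical BVR of $G_1$ inside $(0,a)\times(0,h)$, and the $A_v$ form a horizontal BVR of $G_2$ inside $(0,h)\times(0,a)$. By Lemma~\ref{le:strip}, each of the two projects to a BVR on $\T$.

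In the plane, $B_v$ crosses the translate $A_v+\lambda$ whenever $\lambda$ lies in the square
\[
[a-4j(v)-4,\,-4j(v)-1]\times[4i(v)+1,\,4i(v)+4-a].
\]
This square has side $3-a>4/\sqrt3$, and every closed disc of radius $2/\sqrt3$ contains a point of $\Lambda$. So we can take $\lambda\in\Lambda$, and we can find it by rounding. The rectangles $A_v+\lambda$ and $A_v$ have the same projection. Hence $B_v$ crosses $A_v$ on $\T$, and Lemma~\ref{le:overlay} applies. The rectangle of $v$ has width $|I_v|$ and height $|J_v|$, and every visibility has length less than $h$. Each object is output as a single rectangle or segment of $\R^2$.
\end{proof}

The Earth--Moon problem of Ringel asks for the largest chromatic number of a biplanar graph. An example of Sulanke shows that it is at least nine (see~\cite{JR}). Recognizing biplanar graphs is NP-complete~\cite{Man}. We obtain the following.

\begin{corollary}
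The largest chromatic number of a graph with an RVR on $\T$ equals the answer to the Earth--Moon problem, and is at least nine. Deciding whether a graph has an RVR on $\T$ is NP-complete.
\end{corollary}

We close this section with a counterpart for higher thickness. In the plane, graphs of thickness three may need arbitrarily many crossing-free layers if their edges must be straight~\cite{Epp}. On $\T$ no layers are lost. Here segments may have any slope and need not be shortest paths.

\begin{theorem}\label{th:geodesic}
For almost every $(p_1,\dots,p_n)\in\T^n$, every planar graph on $\{1,\dots,n\}$ has a crossing-free drawing on $\T$ with vertex $i$ at $p_i$ and with segments as edges. Hence a graph has thickness at most $k$ if and only if it has a straight-line drawing on $\T$ whose edges split into $k$ crossing-free layers.
\end{theorem}
\begin{proof}
Let $\mu$ be the linear map with $\mu(e_1)=2e_1+e_2$ and $\mu(e_2)=e_1+e_2$. It maps $\Lambda$ onto itself, so it induces a homeomorphism of $\T$ that preserves segments. Its action on the torus $\R^2/\Lambda$ is mixing~\cite{EW}. Hence its diagonal action on $(\R^2/\Lambda)^n$ is ergodic, and almost every tuple $p$ has a dense orbit. Fix an open disc of $\R^2$ that projects injectively to $\T$. By F\'ary's theorem, the tuples in this disc that give a crossing-free straight-line drawing of a given planar graph form a nonempty open set. Modulo $\Lambda$, this set contains some $\mu^r(p)$. Project the corresponding drawing to $\T$ and apply $\mu^{-r}$.
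\end{proof}

\section{Bar Visibility Representations of Graphs of Genus $g$}\label{se:bars}

The proof of Theorem~\ref{th:tetra} starts from the bar visibility theorem for planar graphs. In this section we prove its analogue for a fixed genus $g\ge1$. We first build a surface around a map with one vertex (Section~\ref{sse:one}), and then recover any graph by splitting vertices (Section~\ref{sse:all}).

\subsection{Maps with one vertex}\label{sse:one}

The gluing in the next proof is a version of the zippered rectangles of Veech~\cite{V82}. The work lies in finding consistent dimensions for an arbitrary triangulation. The count in Step~1 is a special case of Chapuy's trisection lemma~\cite{Cha}, and we include its short proof.

\begin{lemma}\label{le:one}
Every map $M$ of genus $g\ge1$ with one vertex and with all faces of length three is realized by a vertical BVR on some surface of $\Q_g$.
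\end{lemma}
\begin{proof}
By Euler's formula, $M$ has $6g-3$ loops and $4g-2$ faces. Number the $N=12g-6$ half-edges by $\Z_N$ in their cyclic order, and let $i^*$ be the other half of the loop of $i$. A facial walk that leaves the vertex along $i$ returns along $i^*$ and then leaves along $i^*+1\ne i^*$. Any two sides of a triangle are consecutive, so each face has three distinct loops as its sides.

We look for two \emph{special} angles $\alpha$ and $\alpha'$ in distinct faces $f$ and $f'$. They cut the cyclic order into an \emph{upper} and a \emph{lower} sequence of half-edges. We also look for a width $w(e)>0$ and a height $h(e)>0$ for every loop $e$, such that the following hold.
\begin{description}
\item[C1.] The upper and the lower sequence have the same total width.
\item[C2.] In each of $f$ and $f'$, the height of the side opposite the special angle is the sum of the other two heights. In every other face the heights satisfy the strict triangle inequalities.
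\end{description}
If $g=1$, the cyclic order is $a,b,c,a,b,c$ for three loops $a,b,c$. Take the two angles between $b$ and $c$, unit widths, $h(a)=2$ and $h(b)=h(c)=1$. Steps~1 and~2 treat $g\ge2$.

\smallskip\noindent{\bf Step 1: Widths.} Let $S(i)=\{i,i+1,\dots,i^*\}$ be the cyclic interval from $i$ to $i^*$. Then $|S(i)|<N$, because no face has length one. The three intervals met along a facial walk follow one another and close up, so their total size is $N$ or $2N$. Moreover $|S(i)|+|S(i^*)|=N+2$. Hence all intervals together have size
\[
\tfrac N2(N+2)=(6g-2)N<2N(4g-2).
\]
So the three intervals of some face $f$ partition $\Z_N$. The angles of $f$ are the gaps between these intervals.

There are at least six faces, so some face $f'\neq f$ shares no side with $f$. Let $\alpha'$ be any angle of $f'$. It lies inside one of the three intervals. Let $\alpha$ be the angle of $f$ between the other two. Then the upper and the lower sequence each contain a whole interval, and hence both halves of some loop. Start with unit widths, and widen such a loop in the narrower sequence until {\bf C1} holds.

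\smallskip\noindent{\bf Step 2: Heights.} Let $a$ be the side of $f$ opposite $\alpha$, and let $b,c$ be its other sides. Define $a',b',c'$ likewise for $f'$. Give height $4$ to $a$ and $a'$, height $2$ to $b,c,b',c'$, and height $3$ to all other loops. Condition {\bf C2} can fail only at a face $f''\ne f,f'$ with heights $2,2,4$. All sides of such a face are sides of $f$ or $f'$. There is at most one such face, since two of them would form a closed surface together with $f$ and $f'$, whereas $M$ has at least six faces.

Suppose that $f''$ exists. By symmetry, assume that its side of height $4$ is $a$. Its other sides are not $b$ and $c$, or else $f$ and $f''$ would form a closed surface. So we may assume that $b'$ is a side of $f''$. Increase $h(b')$ and $h(a')$ by $1/2$. The equality in $f'$ is preserved and the inequalities in $f''$ become strict. The only other face affected is the second face at $a'$, whose inequalities had slack at least one. Thus {\bf C2} holds.

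\smallskip\noindent{\bf Step 3: Gluing.} Take a horizontal segment $I$ whose length is the total width in {\bf C1}. Divide its upper side from left to right according to the upper sequence, and its lower side from right to left according to the lower sequence. Each half of a loop $e$ receives an interval of length $w(e)$. For each loop $e$ take a $w(e)\times h(e)$ rectangle, called a \emph{band}. Glue its horizontal sides to the two intervals of $e$ by translations or half-turns. The vertical sides of the bands now correspond to the sides of the faces of $M$.

At a non-special angle, two bands leave $I$ side by side. Let $p$ and $q$ be their heights, and let $r$ be the height of the third side of the face. Glue the two adjacent vertical sides together, starting at $I$, for a length of $(p+q-r)/2$. By {\bf C2} this length is positive, and the same formula gives zero at the special angles. A side of height $p$ is used up exactly by the lengths $(p+q-r)/2$ and $(p+r-q)/2$ at its two ends. We therefore obtain a flat surface $X$.

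In a face other than $f$ and $f'$, the three seams meet at a point interior to all three sides. This point has angle $3\pi$. In $f$ and in $f'$, the two seams meet at an endpoint of $I$, which has angle $\frac\pi2+\frac\pi2+\pi=2\pi$. An interior point of $I$ has angle $\pi$ on each side, and all remaining points are regular. No two points of $I$ are identified.

Now cut $X$ along $I$ and along the vertical midlines of the bands. For each face of $M$ there remain three half-bands, glued along the seams of that face into an open disc. Hence, once $I$ is shrunk to a point, the midlines form the map $M$, and $X$ has genus $g$. Thicken $I$ to a thin rectangle, use the midlines as visibilities, and scale $X$ to area one.
\end{proof}

\subsection{Arbitrary maps}\label{sse:all}

\begin{lemma}\label{le:split}
Let $M$ be a map of genus $g\geq1$ and let $e=uv$ be an edge of $M$ that is not a loop. If the contraction $M/e$ is realized by a vertical BVR on $X$, then so is $M$.
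\end{lemma}
\begin{proof}
Let $R$ be the rectangle of the contracted vertex, with coordinates rescaled so that $R=[0,1]^2$. The half-edges of $u$ and those of $v$ attach to two complementary arcs of the boundary of $R$. The endpoints of these arcs lie in the angles that correspond to the two sides of $e$. We can choose these two points on the horizontal sides of $R$, with distinct abscissas $p,q\in(0,1)$ at which no visibility is attached. Up to reflections of $R$ there are two cases.

\smallskip\noindent{\bf Case A.} Both points are on the top side, and $p<q$. Replace $R$ by $[p,q]\times[\frac23,1]$ and $[0,1]\times[0,\frac13]$.

\smallskip\noindent{\bf Case B.} The point with abscissa $p$ is on the bottom side, the other is on the top side, and $p<q$. Replace $R$ by $[0,q]\times[\frac23,1]$ and $[p,1]\times[0,\frac13]$.

\smallskip
Prolong each visibility attached to $R$ until it meets a new rectangle. In Case~A the upper rectangle receives exactly those that come from above between $p$ and $q$. In Case~B it receives exactly those that come from above to the left of $q$, and those that come from below to the left of $p$. In both cases these are the visibilities of one arc, and the lower rectangle receives those of the other arc. Drawing $e$ at abscissa $(p+q)/2$ gives a realization of $M$.
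\end{proof}

\begin{theorem}\label{th:bars}
For $g\ge1$, every graph of genus at most $g$ has a vertical BVR on some surface of $\Q_g$.
\end{theorem}
\begin{proof}
It suffices to realize every map $M$ of genus $g$ without contractible loops. We use induction on the number of edges.

Suppose first that $M$ has a face of length two. Its two edges are distinct, because the surface is not a sphere. Delete one of them and realize the remaining map. Then restore the deleted edge as a visibility parallel and close to the other one, on the appropriate side. From now on all faces have length at least three.

If $M$ has one vertex, add loops to triangulate its faces, apply Lemma~\ref{le:one}, and erase the added loops.

Otherwise, we claim that some non-loop edge $e$ lies on no contractible cycle of length two. This is clear if there is no such cycle. If there is one, choose one that bounds a disc $D$ with the fewest faces. Since $D$ is not a face, its interior contains an edge $e$. This edge is not a loop, as it would be contractible. A cycle of length two through $e$ that lies in $D$ would bound a smaller disc. So $e$ does not join the two vertices on the boundary of $D$, and it has an end in the interior of $D$. But then every cycle of length two through $e$ lies in $D$, so there is none. This proves the claim.

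By the claim, $M/e$ has no contractible loop. It is realizable by induction, and Lemma~\ref{le:split} completes the proof.
\end{proof}

\section{Characterization for Surfaces of Positive Genus}\label{se:genus}

The surface in Theorem~\ref{th:bars} depends on the graph, while Lemma~\ref{le:overlay} needs two BVRs on one surface, with crossing rectangles. We show that a BVR survives small deformations of the surface (Lemma~\ref{le:stable}) and that tall thin rectangles cross any given rectangle (Lemma~\ref{le:cross}). The Teichm\"uller flow then provides both requirements.

\begin{lemma}\label{le:stable}
Let $\Gamma$ be a vertical BVR of a graph $G$ on $X\in\Q_g$. Then $G$ has a vertical BVR on every surface in some neighborhood of $X$, with rectangles of the same dimensions as in $\Gamma$.
\end{lemma}
\begin{proof}
Let $\varphi\colon X\to X'$ be as in Property~\ref{pr:close}. All constants below depend only on $X$ and $\Gamma$. A \emph{piece} of $\Gamma$ is either one rectangle, or one visibility together with its two rectangles. Unfold a piece to a set $D\subset\R^2$. The map from $D$ back to $X$ extends to a local isometry $\psi$ from a fixed simply connected neighborhood of $D$ to the regular part of $X$.

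Unfolding $\varphi\circ\psi$ to the plane in turn gives a map that, after composition with some $z\mapsto\pm z+c$, is within $O(\eta)$ of the identity in its values and in its linear parts. For small $\eta$ we can invert it near $D$. This gives an axis-preserving local isometry $\psi'$ from a smaller fixed neighborhood of $D$ to the regular part of $X'$, at distance $O(\eta)$ from $\varphi\circ\psi$.

Represent each vertex on $X'$ by the rectangle that has the old dimensions and is centered at the $\varphi$-image of the old center. In each piece, the new rectangles are the $\psi'$-images of the unfolded old ones, translated by $O(\eta)$. A visibility ends at non-corner points, so its vertical line still joins the two translated rectangles. The $\psi'$-image of the part between them is the new visibility.

It remains to see that no new intersections arise. Choose $\rho>0$ so small that, within any ball of radius $\rho$, the drawing $\Gamma$ consists of part of one rectangle, part of one visibility, or a neighborhood of one attachment point. For small $\eta$, the maps $\psi'$ are injective at this scale, so points of $\Gamma$ at distance less than $\rho$ cause no new intersection. Points at distance at least $\rho$ stay apart, because each lands within $O(\eta)$ of its $\varphi$-image.
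\end{proof}

\begin{lemma}\label{le:cross}
Let $X$ satisfy the conclusion of Property~\ref{pr:minimal}, and let $A$ be a rectangle on $X$. Then every sufficiently tall and sufficiently narrow rectangle on $X$ crosses $A$.
\end{lemma}
\begin{proof}
Give $A$ coordinates $[0,w]\times[0,h]$, and let $U=(\frac w3,\frac{2w}3)\times(0,h)$. We first show that, for some $L$, every vertical segment of length $L$ meets $U$. Otherwise there are vertical segments $\sigma_k$ that avoid $U$ and whose lengths tend to infinity. For small fixed $\delta$, a segment stays in the $\delta$-neighborhood of a cone point for a length of at most $2\delta$ at a time. So we can choose $p_k\in\sigma_k$, within length one of its midpoint, at distance at least $\delta$ from all cone points. A subsequence of the $p_k$ converges to a regular point $p$. A vertical ray from $p$ enters $U$ after a finite length without meeting a cone point. The parallel rays from all nearby points do the same. Hence some $\sigma_k$ meets $U$, a contradiction.

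Now let $B$ have width less than $w/3$ and height at least $L+2h$. The central part of length $L$ of its vertical midline contains a point $q\in U$. Unfold $A$ and $B$ to the plane, starting from the same coordinates at $q$. Then $B$ extends at least $h$ above and below $q$, and $A$ extends at least $w/3$ to the left and right of $q$. So the two unfolded rectangles intersect in a rectangle with the width of $B$ and the height of $A$. The two maps back to $X$ agree near $q$, and hence on this whole connected intersection. Thus $B$ crosses $A$.
\end{proof}

\begin{theorem}\label{th:genus}
Let $g\ge1$. For almost every $X\in\Q_g$, the following statements are equivalent for every graph $G$:
\begin{enumerate}
\item[(i)] $G$ is the union of two graphs of genus at most $g$;
\item[(ii)] $G$ has an RVR on $X$;
\item[(iii)] $G$ has an OPVR on $X$.
\end{enumerate}
Moreover, every partition of $G$ into two graphs of genus at most $g$ occurs as the partition into vertical and horizontal edges of an RVR on $X$.
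\end{theorem}
\begin{proof}
Clearly (ii) implies (iii), and (iii) implies (i) by Property~\ref{pr:necessary}. Let $X$ satisfy the conclusions of Properties~\ref{pr:dense} and~\ref{pr:minimal}. These conditions do not depend on $G$. Let $G$ be partitioned into spanning subgraphs $G_1$ and $G_2$ of genus at most $g$.

By Theorem~\ref{th:bars} and Lemma~\ref{le:stable}, there is a nonempty open set $\mathcal U_1\subseteq\Q_g$ of surfaces on which $G_1$ has a vertical BVR whose rectangles have fixed dimensions $w_v\times h_v$. Applying the same results to $G_2$ and rotating the surfaces by $90^\circ$, we get a nonempty open set $\mathcal U_2$ of surfaces on which $G_2$ has a horizontal BVR.

Choose $s$ with $a_sX\in\mathcal U_2$. Pulling back gives a horizontal BVR of $G_2$ on $X$. Fix it, and call its rectangles $A_v$. There are arbitrarily large $t$ with $a_tX\in\mathcal U_1$. For each of them, pulling back gives a vertical BVR of $G_1$ on $X$ whose rectangles $B_v$ have dimensions $e^{-t}w_v\times e^th_v$. If $t$ is large enough, then $B_v$ crosses $A_v$ for every $v$ by Lemma~\ref{le:cross}. Lemma~\ref{le:overlay} gives the RVR.
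\end{proof}

Taking $G_2$ edgeless shows that, on the same surfaces, a graph has a BVR if and only if its genus is at most $g$. On the torus, where the analogue of the Earth--Moon problem has a known answer (see~\cite{JR}), we also get an exact coloring bound.

\begin{corollary}
On almost every flat torus, the largest chromatic number of a graph with an RVR is $13$.
\end{corollary}
\begin{proof}
Every subgraph of a union of two toroidal graphs has average degree at most $12$, so $13$ colors suffice. The circulant graphs on $\Z_{13}$ with steps $\{1,3,4\}$ and $\{2,5,7\}$ are quotients of the triangular lattice by translations, and hence toroidal. Their union is $K_{13}$.
\end{proof}

\section{Biplanar Graphs with No Representation in the Plane}\label{se:plane}

The bound of $6n-20$ edges~\cite{HSV} might suggest that the plane falls short only for a few very dense graphs, or only for rectangles. We show that neither is the case. The idea is that sweeping a plane OPVR with a line orders the vertices in a way that suits both layers, and that two randomly superimposed grids have no such order.

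\begin{theorem}\label{th:plane}
For every $\gamma$ there is $\varepsilon>0$ such that, for infinitely many $n$, there is an $n$-vertex biplanar graph $G$ of maximum degree at most five and girth at least $\gamma$ with the following property. No graph obtained from $G$ by deleting at most $\varepsilon n$ edges has an OPVR in the plane.
\end{theorem}
\begin{proof}
Fix $k\ge2$ with $\ell=6k\ge\gamma$. Implied constants depend only on $\ell$. Take an $r\times r$ patch of the hexagonal tiling, with $r$ large, and replace each edge by a path of length $k$. If needed, add an isolated vertex to make the number $n$ of vertices even. The resulting plane graph $A$ has maximum degree three and girth $\ell$. Its bounded faces have length $\ell$ and its outer face has length $O(\sqrt n)$. By Euler's formula, $(\ell-2)|E(A)|=\ell n-O(\sqrt n)$.

At most half of the vertices have degree three. Split the vertex set into two halves of equal size, one of which contains all vertices of degree three. Let $\tau$ be a uniformly random permutation among those that exchange the two halves, and let $B=\tau(A)$. The multigraph $A\cup B$ has maximum degree at most five.

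Let $A^\ell$ be the graph that joins two vertices if their distance in $A$ is at most $\ell$. Its maximum degree is at most $\Delta=3^{\ell+1}$. Put $\sigma=16^{-\Delta-2}$ and $s=\lfloor\sigma n\rfloor$. A set of $s$ vertices is \emph{clustered in $A$} if it induces a subgraph of $A^\ell$ with at most $s/4$ components. Sets clustered in $B$ are defined likewise. A cycle of $A\cup B$ is \emph{mixed} if it has edges from both $A$ and $B$. This includes cycles of length two.

\begin{claim}\label{cl:random}
With probability tending to one, no set is clustered in both $A$ and $B$, and there are at most $\sqrt n$ mixed cycles of length at most $\ell$.
\end{claim}
\begin{proof}
A clustered set is determined by one vertex from each component, together with a search that records, for each vertex reached, which of its neighbors in $A^\ell$ are in the set. Hence at most $(4en/s)^{s/4}2^{\Delta s}$ sets are clustered in $A$. Consider a set with $s_1$ and $s_2$ vertices in the two halves, where $s_1+s_2=s$. The probability that $\tau$ maps it onto a given set is at most $\binom{n/2}{s_1}^{-1}\binom{n/2}{s_2}^{-1}\le(2s/n)^s$. So the probability that some set is clustered in both graphs is at most
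\[
\Big(\frac{4en}s\Big)^{s/2}4^{\Delta s}\Big(\frac{2s}n\Big)^s\le\big(8\cdot4^\Delta\sqrt\sigma\big)^s=2^{-s}.
\]
A mixed cycle of length at most $\ell$ alternates between $j$ paths of $A$ and $j$ paths of $B$, for some $j\le\ell/2$. There are $O(n^{2j})$ ways to choose the former paths and the $\tau$-preimages of the latter. Their $2j$ endpoints match with probability $O(n^{-2j})$. Thus the expected number of these cycles is $O(1)$, and Markov's inequality applies.
\end{proof}

Fix such a permutation $\tau$. Obtain $G$ from $A\cup B$ by deleting one edge from each mixed cycle of length at most $\ell$. Then $G$ is simple and biplanar, its girth is at least $\ell$, and each of its cycles of length $\ell$ lies in $A$ or in $B$.

Let $\varepsilon=\sigma/(5\ell(\ell+1))$, and suppose that $G$ has a plane OPVR after at most $\varepsilon n$ edges are deleted. The \emph{vertical layer} is the plane graph formed by the vertical visibilities and the polygons incident to them. The \emph{horizontal layer} is defined likewise. Call a vertex \emph{good} if it belongs to both layers and, in each layer, all faces incident to it are bounded and have length $\ell$.

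\begin{claim}\label{cl:good}
For large $n$, each layer contains a cycle, and at most $s/4$ vertices are not good.
\end{claim}
\begin{proof}
Let layer $i\in\{1,2\}$ have $n_i$ vertices and $m_i$ edges, and put $d_i=\ell n-(\ell-2)m_i$. The layers are planar and have girth at least $\ell$, so $d_i\ge0$. Counting edges gives $d_1+d_2\le\ell\varepsilon n+O(\sqrt n)$. A forest would have $d_i\ge2n$, so each layer contains a cycle. Hence the boundary of each face contains a cycle, and has length at least $\ell$.

Let $x_i$ be the sum, over the faces of layer $i$, of the length minus $\ell$. The layer has at least $m_i-n_i+2$ faces, so $x_i+\ell(n-n_i)\le d_i$. The faces longer than $\ell$ have total length at most $(\ell+1)x_i$. Hence at most $(n-n_i)+(\ell+1)x_i+\ell\le(\ell+1)d_i+\ell$ vertices fail the condition in layer $i$, where the term $\ell$ accounts for the outer face. The total over both layers is at most $\sigma n/5+O(\sqrt n)\le s/4$.
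\end{proof}

Choose a linear function $\xi$ on the plane that takes distinct values at all corners of the polygons. Order the vertices by the minimum of $\xi$ on their polygons.

\begin{claim}\label{cl:sweep}
In each layer, every good vertex $v$ lies on a cycle of length $\ell$ that contains an earlier vertex.
\end{claim}
\begin{proof}
Let $p$ be the corner at which $\xi$ is smallest on the polygon of $v$. No visibility contains $p$. So a point $q$ close to $p$ with $\xi(q)<\xi(p)$ lies in a face of the layer that is incident to $v$. This face is bounded and has length $\ell$, so its boundary is a cycle $C$ through $v$. A ray from $q$ along which $\xi$ decreases must meet a polygon or a visibility of $C$. On a visibility, $\xi$ is smallest at an endpoint. In either case, some polygon of $C$ has a point where $\xi$ is less than $\xi(p)$.
\end{proof}

The two cycles that Claim~\ref{cl:sweep} gives for a good vertex $v$ are edge-disjoint, and each lies in $A$ or in $B$. Since $v$ has degree at most three in $A$ and in $B$, one cycle lies in $A$ and the other in $B$. Thus $v$ has an earlier neighbor in $A^\ell$ and an earlier neighbor in $B^\ell$.

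Let $S$ be the set of the first $s$ vertices. In the subgraph of $A^\ell$ induced by $S$, the first vertex of each component is not good, and the same holds in $B^\ell$. By Claim~\ref{cl:good}, $S$ is clustered in both $A$ and $B$. This contradicts Claim~\ref{cl:random}.
\end{proof}

\section{Conclusions and Open Problems}\label{se:concl}

We have shown that every closed orientable surface has a flat geometry on which rectangles and two directions of sight represent exactly the unions of two embeddable graphs. For biplanar graphs the regular tetrahedron is such a geometry, whereas the plane is not, even with arbitrarily complex polygons. The price is that our visibilities wind around the surface, and two of them may cross many times. The following questions remain open.

\begin{enumerate}
\item Theorem~\ref{th:genus} gives neither an explicit surface nor a bound on the resolution. Is there, for every genus, an explicit surface with polynomial bounds like those of Theorem~\ref{th:tetra}?
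\item Does a similar characterization hold for non-orientable surfaces?
\item Can the visibilities in Theorem~\ref{th:tetra} always be given length $o(n)$?
\item Nine colors can be necessary on the tetrahedron. Is there a graph of chromatic number nine with an RVR, or an OPVR, in the plane (compare~\cite{GJS,HSV})?
\end{enumerate}

\end{document}
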